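\documentclass{amsart}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Sharp Kernel Threshold for Wave Kinetic Equations]{The Sharp Kernel
Growth Threshold in Weighted $L^\infty$ for Wave Kinetic Equations with
Power-Law Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

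\begin{abstract}
We consider four-wave kinetic equations in dimension $d\ge3$ with dispersion
$|p|^a$ and kernel $(|p||p_1||p_2||p_3|)^{2\beta}$. Their local theory in
weighted $L^\infty$ spaces has so far been confined to $\beta\le(a-1)/4$. We
show that, for nonnegative spectra decaying faster than an explicit power, the
threshold for local solvability is
$$\beta_c=\frac{3a-1}{4}.$$
For $\beta<\beta_c$, every datum has a local solution in the same weighted
space. For $\beta=\beta_c$, this holds with an arbitrarily small loss of weight.
The solution is unique above a second explicit decay exponent. For
$\beta>\beta_c$, no nonzero datum has a nonnegative solution on any time
interval, even if it is smooth and compactly supported.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction of the Problem}
\ \par
Wave kinetic equations govern the spectrum of a weakly nonlinear random wave
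field. For the cubic Schr\"odinger equation, Deng and Hani \cite{DH,DHlong}
justified the kinetic description for as long as the kinetic equation has a
regular solution. It is therefore important to know for which interactions the
kinetic equation can be solved at all.

For a constant kernel, the isotropic theory was developed by Escobedo and
Vel\'azquez \cite{EV}, and nearly critical local well-posedness was proved by
Germain, Ionescu and Tran \cite{GIT}. Ampatzoglou and L\'eger \cite{AL} treated
growing kernels for $d=3$ and $a=2$. They constructed strong solutions in
weighted $L^\infty$ for $\beta\le1/4$, and found data without a strong solution
for $\beta>1/4$. Zhu \cite{Zhu} extended this dichotomy to $1\le a\le5$, with
threshold $\beta=(a-1)/4$, and identified the critical decay exponent
$4\beta+3-a/2$. For $d=3$, $a=2$ and $0<\beta\le3/4$, Luo and Liu \cite{LL}
have since constructed global isotropic measure solutions.

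Growing kernels also occur for water waves. For gravity waves, Pan and Wu
\cite{PW} split the collision operator into a dissipative part and a bounded
part, and obtained solutions for nonnegative data in
$L^2_{22+5d}\cap L^\infty_{12+4d}$. Wang \cite{Wang} adapted their idea to
capillary waves. Deng, Ionescu and Pusateri \cite{DIP} proved well-posedness for
gravity waves in weighted Sobolev spaces. They also found a one-dimensional
three-wave equation whose bounded solutions exist and are unique, although they
need not be norm continuous in time.

These results raise the question whether solutions really cease to exist above
$\beta=(a-1)/4$. We prove that they do not, and we find the exact value of
$\beta$ above which they do. Neither isotropy nor smoothness is assumed.

\subsection{The Model}
\ \par
Throughout the paper,
$$d\ge3,\qquad \beta\ge0,\qquad 1\le a<2d+8\beta .$$
For $p,p_1,p_2\in\R^d$, put $p_3=p+p_1-p_2$, $r=|p|$, $r_j=|p_j|$ and
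$$\Omega\triangleq r^a+r_1^a-r_2^a-r_3^a,\qquad
d\nu_p\triangleq\delta(\Omega)\,dp_1dp_2 .$$
With $f=f(p)$ and $f_j=f(p_j)$, the problem is
\begin{gather}
\partial_tf=\C[f],\qquad f(0)=f_0,\label{eq}\\
\C[f](p)\triangleq\int(rr_1r_2r_3)^{2\beta}
\big(f_1f_2f_3+ff_2f_3-ff_1f_2-ff_1f_3\big)\,d\nu_p .\label{coll}
\end{gather}
If the integral does not converge absolutely, $\C[f]$ means the pointwise limit
of $\C[f\one_{\{|q|\le K\}}]$ as $K\to\infty$. We write $L^\infty_s$ for the
space of real measurable functions with
$\|f\|_s\triangleq\|\ang p^sf\|_{L^\infty}<\infty$. Its closed subspace
$L^\infty_{s,0}$ is defined by $\|f\one_{\{|p|>K\}}\|_s\to0$ as $K\to\infty$.

\subsection{Main Results}
\ \par
Set $\gamma\triangleq4\beta+1-a$, $s_c\triangleq4\beta+d-\frac a2$,
$s_3\triangleq6\beta+d-a$, and
\begin{equation}\label{sl}
s(\ell)\triangleq\max\Big\{s_c,\ s_3,\ \frac{s_3+d+\gamma+\ell}2,\
d+\gamma+\ell-\frac12\Big\}.
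\end{equation}
The values $\beta=\frac{a-1}4$ and $\beta=\frac{3a-1}4$ correspond to
$\gamma=0$ and $\gamma=2a$. Our exponents for existence and for uniqueness are
$$s_*\triangleq s(0)=\max\Big\{4\beta+d-\frac a2,\ 5\beta+d+\frac12-a,\
6\beta+d-a\Big\},\qquad s_u\triangleq s(\gamma_+).$$
Note that $s_*=s_c$ when $\beta\le\min\{\frac a4,\frac{a-1}2\}$. We use two
assumptions:
\begin{enumerate}[label=(H\arabic*),itemsep=3pt]
\item $s>s_*$;
\item $s=s_c$ and $0<\beta<\frac{a-1}4$.
\end{enumerate}
A solution is called \emph{bounded} if it stays bounded in $L^\infty_s$, and
\emph{strong} if it is continuous with values in $L^\infty_s$. In short form,
our result reads as follows.

\begin{theorem}\label{main}
Assume {\rm(H1)}.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item If $\beta\le\frac{a-1}4$, then \eqref{eq} is locally well-posed in
$L^\infty_s$ in the strong sense, and the flow preserves nonnegativity. This
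also holds under {\rm(H2)}.
\item If $\frac{a-1}4<\beta<\frac{3a-1}4$, then every $0\le f_0\in L^\infty_s$
has a nonnegative bounded solution for a time $T\gtrsim\|f_0\|_s^{-2}$. This
solution is strong if $f_0\in L^\infty_{s,0}$. It is the only nonnegative
bounded solution if $s>s_u$.
\item If $\beta=\frac{3a-1}4$, then every $0\le f_0\in L^\infty_s$ has a
nonnegative local solution that is bounded in $L^\infty_{s'}$ for all $s'<s$.
It is the only such solution if $s>s_u$.
\item If $\beta>\frac{3a-1}4$, then no datum $f_0\ne0$ has a nonnegative
bounded solution on any time interval.
\end{enumerate}
\end{theorem}

Theorems \ref{lwp} and \ref{ill} give the full statements, including continuous
dependence on the data.

\begin{remark}
For $d=3$, part (i) covers all parameters in the well-posedness theorem of
\cite{Zhu}, which is stated there for continuous functions. What (i) adds is
higher dimensions, larger $a$, and nonnegativity down to the critical exponent;
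compare \cite[Remark 4.3]{Zhu}. The main new statements are (ii)--(iv).

Part (ii) is consistent with the counterexamples of \cite{AL,Zhu}, which exclude
strong solutions only. It shows that, in this range of $\beta$ and $s$, what
fails for nonnegative data is just norm continuity in time, and only for data
outside $L^\infty_{s,0}$.
\end{remark}

\begin{remark}
For $d=3$ and $a=2$, the threshold moves from $\frac14$ to $\frac54$. The whole
quasilinear range $0\le\beta\le1$ of \cite{AL} is thus solvable. Here
$s_*=\max\{4\beta+2,6\beta+1\}$ and
$s_u=\max\{4\beta+2,7\beta+1,8\beta+\frac12\}$.
\end{remark}

\begin{remark}
The sharpness we claim is in $\beta$. For $\gamma>0$, we do not prove that $s_*$
is optimal, nor that uniqueness holds for $s_*<s\le s_u$. We also do not know
whether the loss in (iii) is necessary.
\end{remark}

\subsubsection{First Reduction}
\ \par
The integrand of \eqref{coll} is symmetric in $p_2,p_3$, so we work with
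$$d\mu_p\triangleq2\,\one_{\{r_2\le r_3\}}(rr_1r_2r_3)^{2\beta}\,d\nu_p .$$
On its support, $r_3\sim\max(r,r_1)$. For a small $\alpha>0$, fixed in
\eqref{param}, define the high-low-low-high region
$$D\triangleq\big\{10\max(\ang{p_1},\ang{p_2})\le\min(r,r_3)^{1-\alpha}\big\}.$$
On $D$ we have $r_2\le r_3$ and $|p-p_3|\le r/5$. Put
\begin{gather*}
L_{f,g}u\triangleq\int_Df_1g_2(u_3-u)\,d\mu_p,\qquad
G(f,g,h)\triangleq\int_{D^c}f_1g_2h_3\,d\mu_p,\\
N(g,h)\triangleq\int\big(g_2h_3-\one_{D^c}g_2h_1-g_1h_3\big)\,d\mu_p .
\end{gather*}
With $L_f\triangleq L_{f,f}$, we have
\begin{equation}\label{split}
\C[f]=L_ff+\mathcal R[f],\qquad \mathcal R[f]\triangleq G(f,f,f)+fN(f,f).
\end{equation}
The measure $\one_Df_1f_2\,d\mu_p\,dp$ is invariant under
$(p,p_1,p_2,p_3)\mapsto(p_3,p_2,p_1,p)$. Hence
\begin{equation}\label{sym}
\int\phi\,L_fu\,dp=-\frac12\iint_Df_1f_2(u_3-u)(\phi_3-\phi)\,d\mu_p\,dp
\end{equation}
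whenever the double integral on the left converges absolutely. For $f\ge0$, the
operator $L_f$ is thus a symmetric Markov generator. The idea of isolating such
a dissipative part comes from \cite{PW}. For the diffusion picture in the
physics literature, see \cite{KNPS}.

\subsubsection{Outline of the Proof}
\ \par
Heuristically, $L_f$ makes a wave of frequency $r$ jump at rate $r^\gamma$, and
each jump changes $\log r$ by about $r^{-a}$. The operator is bounded when
$\gamma\le0$, which is the earlier threshold. However, a symmetric walk needs a
time of order $r^{2a-\gamma}$ to double its frequency. Decay should therefore
persist for $\gamma\le2a$ and be destroyed at once for $\gamma>2a$.

For existence, we show that $\mathcal R$ is bounded on $L^\infty_s$ and that the
propagator of $L_f$ preserves polynomial decay. For nonexistence, we show that
$\int f^\theta\,dp$ must be finite for arbitrarily small $\theta>0$, and yet
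must blow up within time $O(\theta)$.

\subsection{Challenges}
\ \par
The first difficulty is that the coefficients of $L_f$ are merely bounded. A
direct estimate of $L_f\ang p^{-s}$ sees only the first order gain $r^{-a}$,
while the second order gain is visible in $L^2$. We therefore use the
exponential weight method of Davies \cite{Davies,CKS}. For $\gamma<2a$ it gives
off-diagonal decay faster than any power, so we can return to $L^\infty$ without
losing weight.

Second, the operator $N$ requires a gain-loss cancellation. The square root gain
from comparing nearby circles on a sphere is due to Zhu \cite[Lemma 6.3]{Zhu},
for circles of fixed latitude. We need latitudes that vary with the axis. We
handle them by the standard $TT^*$ method for Radon transforms
\cite[Chapter XI]{Stein} when $a>1$, and by light-cone coordinates when $a=1$.

Third, part (iv) concerns all data, so no special example can be used. It
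resembles instantaneous gelation \cite{CdC,SG}; see also \cite{ST} for immediate
energy cascades from certain data in a mixed three- and four-wave model. The
gelation proofs use high moments. We use low powers of $f$ instead, because
\eqref{sym} gives their derivative a sign without any isotropy.

\subsection{Notations}
\ \par
Implicit constants may depend on $d,a,\beta$ and on the exponents under
discussion. We write $\ang p=(1+|p|^2)^{1/2}$, $\gamma_+=\max(\gamma,0)$,
$b\triangleq2\beta+d$ and $w(p)\triangleq\ang p^{-s}$. Sums over $Q,R,X$ are
dyadic.

\subsection{Plan of the Article}
\ \par
Chapter 2 estimates the remainder $\mathcal R$, and Chapter 3 estimates the
propagator of $L_f$. Chapter 4 proves parts (i)--(iii) of Theorem \ref{main},
and Chapter 5 proves part (iv). Four auxiliary lemmas are deferred to Chapter 6.

\section{LWP Proof Part I -- the remainder}

\subsection{The Resonant Measure}
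\ \par
For $p\ne0$, the measure $\nu_p$ is surface measure on $\{\Omega=0\}$ divided by
$|\nabla\Omega|$. Let $v(q)\triangleq a|q|^{a-2}q$ be the group velocity. If one
of $p_1,p_2,p_3$ is frozen, the gradient of $\Omega$ in the remaining variable
is, up to sign, the difference of the other two velocities. The points where
some $p_j$ vanishes or two of the $v(p_j)$ agree form a set of dimension at most
$d+1<2d-1$, which we discard. So $\delta(\Omega)$ may be resolved in any
variable, and each $p_j$ has an absolutely continuous distribution under
$\nu_p$.

We use bipolar coordinates. For $e\ne0$, let $\rho=|q|$, $\rho'=|q-e|$ and
$y=\operatorname{dist}(q,\R e)$. Then
\begin{equation}\label{bip}
dq=|e|^{-1}\rho\rho'\,y^{d-3}\,d\rho\,d\rho'\,d\zeta,
\qquad\zeta\in\mathbb S^{d-2}.
\end{equation}
Apply this to $p_1$ with $e=-p$ and to $p_2$ with $e=p+p_1$. Resolving
$\delta(\Omega)$ in $r_3$ gives
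\begin{equation}\label{rad}
d\nu_p=\frac{r_1r_2r_3^{2-a}}{a\,r}\,(y_1y_2)^{d-3}\,
dx\,dr_1dr_2\,d\zeta_1d\zeta_2 .
\end{equation}
Here $y_1=\operatorname{dist}(p_1,\R p)$,
$y_2=\operatorname{dist}(p_2,\R(p+p_1))$, and $x=|p+p_1|$ ranges over
$(|r-r_1|,r+r_1)\cap(|r_2-r_3|,r_2+r_3)$. For $d=3$, this is the classical
isotropic reduction; see \cite{EV}.

\begin{lemma}
For $p\neq0$, we have
\begin{equation}\label{mass}
\mu_p\{r_1\sim R,\ r_2\sim Q\}\lesssim
\begin{cases}
r^\gamma(RQ)^b/\max(R,Q),&R\lesssim r,\\
r^{2\beta}Q^bR^{d+\gamma}/\max(r,Q),&R\gtrsim r.
\end{cases}
\end{equation}
Consequently,
\begin{equation}\label{mass2}
\mu_p\{r_1\lesssim r\}\lesssim r^{2s_c},\qquad
\mu_p\{r_1\sim R\}\lesssim(r/R)^{2\beta}R^{2s_c}\quad(R\gtrsim r).
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{rad} we have $y_j\le r_j$, and the $x$-interval has length at most
$2\min(r,r_1,r_2)$. Since $r_3\sim\max(r,R)$, the left side of \eqref{mass} is
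$$\lesssim r^{2\beta-1}\min(r,R,Q)\,(RQ)^{b-1}\max(r,R)^{2\beta+2-a}.$$
This proves \eqref{mass}. Summing over $Q\lesssim\max(r,R)$, and also over $R$
for the first bound, gives \eqref{mass2}.
\end{proof}

\subsection{The Cancellation Case}

\begin{lemma}\label{cancel}
Let $H=\max(r,Q)$ and $R\ge C_0H$, where $C_0$ is a large constant. Suppose that
$|g|\le\one_{\{Q\le|q|<2Q\}}$ and $|h|\le\one_{\{R\le|q|<2R\}}$. Then
$$\Big|\int g_2(h_3-h_1)\,d\mu_p\Big|\lesssim
r^{2\beta}Q^bH^{-1}R^{d+\gamma}\min(1,\eps^{1/2}),\qquad
\eps\triangleq\frac{H^2}{QR}.$$
\end{lemma}

\begin{proof}
On the support of either term, $r_1\sim r_3\sim R$ and $r_2\le r_3$ holds
automatically. By \eqref{mass}, we may assume $\eps\le1$.

Let $q$ be the argument of $h$, and put $\rho=|q|$, $k=p_2-p$ and
$A=r_2^a-r^a$. The other large frequency is $q\pm k$, with the upper sign for
$h_3$. On the resonant set its length is $\rho_\pm=(\rho^a\pm A)^{1/a}$, and
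$$\delta(\Omega)=a^{-1}\rho_\pm^{2-a}\,\delta(q\cdot k-\rho\kappa_\pm),\qquad
\kappa_\pm\triangleq\pm\frac{\rho_\pm^2-\rho^2-|k|^2}{2\rho}.$$
We have $\rho_\pm/\rho=1+O(H/R)=1+O(\eps)$. By \eqref{mass}, we may therefore
replace the amplitude $\rho_\pm^{2\beta+2-a}$ by $\rho^{2\beta+2-a}$. Factor out
$(rQ)^{2\beta}R^{\gamma+1}$, and absorb the remaining bounded factors into $g$
and $h$. It remains to prove
\begin{equation}\label{Iprime}
I\triangleq\Big|\sum_\pm\pm\iint g(p_2)h(q)\,
\delta(q\cdot k-\rho\kappa_\pm)\,dq\,dp_2\Big|\lesssim(QR)^{d-1}(Q/R)^{1/2}.
\end{equation}

\step{Case 1. $a>1$.}
Fix $\rho$. Write $q=\rho\sigma$, $p_2=Qy$, $p=Qz$ and
$\tilde\kappa_\pm(y)=\kappa_\pm/Q$, so that $\ang z\sim H/Q$. Recall that
$\rho_\pm^2=\rho^2(1\pm A\rho^{-a})^{2/a}$ and $|A|\lesssim H^a$. For
$\frac12<|y|<3$ and $j\ge1$, this gives
\begin{gather*}
\ang z^{-1}|\tilde\kappa_\pm|+|\nabla_y^j\tilde\kappa_\pm|
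\lesssim_j(H/R)^{a-1}+H/R,\\
|\tilde\kappa_+-\tilde\kappa_-|
\lesssim\frac{R^2(H/R)^{2a}+H^2}{QR}\lesssim\eps .
\end{gather*}
For large $C_0$, Lemma \ref{sphere} applies. It yields
$$I\lesssim\int_R^{2R}\rho^{d-2}Q^{d-1}\eps^{1/2}\ang z^{-1}\,d\rho,$$
which is \eqref{Iprime}.

\step{Case 2. $a=1$.}
Write $p=re$ with $|e|=1$. Parametrize
$q=\lambda\big(x+\frac12(|x|^2-1)e\big)$ by $\lambda>0$ and
$x\in e^\perp\simeq\R^{d-1}$. Let $(\lambda',y)$ be the same coordinates for
$p_2$. Then
$$|q|=\tfrac12\lambda\ang x^2,\qquad dq=|q|\lambda^{d-2}\,d\lambda\,dx,\qquad
|q||p_2|-q\cdot p_2=\tfrac12\lambda\lambda'|x-y|^2 .$$
Since also $|q|r-q\cdot p=r\lambda$, we find
$$q\cdot k-\rho\kappa_\pm=-\tfrac12\lambda\lambda'\big(|x-y|^2-t_\pm\big),
\qquad t_\pm\triangleq2r\Big(\frac1{\lambda'}\pm\frac1\lambda\Big).$$
Hence
$$I\lesssim QR\int_0^{4Q}\!\!\int_0^{4R}(\lambda\lambda')^{d-3}|J|\,
d\lambda\,d\lambda',\qquad
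J\triangleq\sum_\pm\pm\iint\tilde g(y)\tilde h(x)\,
\delta(|x-y|^2-t_\pm)\,dx\,dy.$$
Here $\tilde h$ and $\tilde g$ are bounded. They are supported where
$\ang x\sim X\triangleq(R/\lambda)^{1/2}$ and
$\ang y\sim Y\triangleq(Q/\lambda')^{1/2}$, respectively.

Let $m_t$ be the Fourier transform of $\delta(|x|^2-t)$, for $t>0$. The Fourier
transform of surface measure on $\mathbb S^{d-2}$ and its gradient are
$O(\ang\xi^{-(d-2)/2})$. Therefore
$$|(t\partial_t)^jm_t(\xi)|\lesssim
(\sqrt t/|\xi|)^{\frac{d-3}2}\ang{\sqrt t\,\xi}^{\,j-\frac12},\qquad j=0,1.$$
For $\lambda\ge2\lambda'$, the geometric mean of the two resulting bounds gives
$$|m_{t_+}-m_{t_-}|\lesssim(\lambda'/\lambda)^{1/2}
(\sqrt{t_+}/|\xi|)^{\frac{d-3}2}.$$
A term of $J$ contributes only if $0<t_\pm\lesssim\max(X,Y)^2$. A bounded
function supported in a ball of radius $Z$ in $\R^{d-1}$ has $L^2$ norm
$O(Z^{(d-1)/2})$ and $\dot H^{-(d-3)/2}$ norm $O(Z^{d-2})$. Apply Plancherel's
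theorem, using the second norm for the function with the smaller radius. We get
$$|J|\lesssim(XY)^{d-2}\min(1,\lambda'/\lambda)^{1/2},$$
and thus
$$I\lesssim(QR)^{d-\frac32}\int_0^{4Q}\!\!\int_{\{J\ne0\}}
\min\big((\lambda\lambda')^{-1/2},\lambda^{-1}\big)\,d\lambda\,d\lambda'.$$
The range $\lambda\le2\lambda'$ contributes $O(1)$ to the inner integral. For
$\lambda\ge2\lambda'$, the condition $J\ne0$ forces either
$1\lesssim X\lesssim Y$ or $X\sim(r/\lambda')^{1/2}$. So the inner integral is
$O(\log(2+Y))$, and the double integral is $O(Q)$. This proves \eqref{Iprime}.
\end{proof}

\subsection{Conclusion}
\ \par
Assume either that $\ell=0$ and (H1) or (H2) holds, or that $\gamma,\ell>0$ and
$s>s(\ell)$. Under (H2), $s$ strictly exceeds the last three entries of
\eqref{sl}. So in every case there is $\vartheta\in[0,\frac12]$ with
\begin{equation}\label{theta}
d+\gamma+\ell-s<\vartheta<s-s_3 .
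\end{equation}
Using $s_3+d=2s_c-2\beta$ when $\ell>0$, we also have in every case
\begin{equation}\label{conv}
2s-\ell>2s_c-2\beta\ge d+\gamma .
\end{equation}
Choose $\eta$ and $\alpha\in(0,\frac12]$ such that
\begin{equation}\label{param}
\eta=\tfrac14\min(s-s_c,\ s-s_3-\vartheta),\qquad
\alpha(\gamma_++2\eta)\le\eta .
\end{equation}
Then $\eta>0$, except under (H2), where $\eta=0$ and $\gamma<0$. Let
$Z_X\triangleq\{X\le\max(\ang{p_1},\ang{p_2})<2X\}$.

\begin{prop}\label{rem}
For $r\ge1$ and $1\le X\lesssim r$, we have
\begin{equation}\label{rate}
\int_{Z_X}w_1w_2\,d\mu_p\lesssim(r/X)^\gamma X^{-2\eta}.
\end{equation}
Suppose that two of $|f|,|g|,|h|$ are at most $w$ and the third is at most
$\ang\cdot^\ell w$. Then
\begin{equation}\label{GN}
w^{-1}|G(f,g,h)|+|N(g,h)|\lesssim\ang p^{\ell-\eta}.
\end{equation}
This remains true, with the same $\eta$ and $\alpha$, if $\ell$ is replaced by
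$0$. In particular,
$$\|\mathcal R[f]\|_{s+\eta}\lesssim\|f\|_s^3,\qquad
\|L_{f,g}h\|_{s-\gamma_+}\lesssim\|f\|_s\|g\|_s\|h\|_s,$$
and $\C$ is given by a bounded trilinear map
$(L^\infty_s)^3\to L^\infty_{s-\gamma_+}$.
\end{prop}

\begin{proof}
\step{Step 1. The jump rates.}
For $X\ge1$, we claim that
\begin{equation}\label{S}
X^{s_3-s}\sum_{Q\lesssim X}(X/Q)^\vartheta Q^b\ang Q^{-s}\lesssim X^{-2\eta}.
\end{equation}
The terms with $Q<1$ add up to $O(X^{s_3-s+\vartheta})$. Since $s_3+b=2s_c$, a
term with $Q\ge1$ has size $(Q/X)^{s-s_3-\vartheta}Q^{-2(s-s_c)}$. This proves
\eqref{S}.

By \eqref{mass}, \eqref{S} and the identity $\gamma+b-1=s_3$,
\begin{equation}\label{one}
\int_{Z_X}(w_1+w_2)\,d\mu_p\lesssim
r^\gamma X^{b-1}\sum_{Q\lesssim X}Q^b\ang Q^{-s}
\lesssim(r/X)^\gamma X^{s-2\eta}.
\end{equation}
On $Z_X$ we have $\min(w_1,w_2)\sim X^{-s}$, so \eqref{rate} follows. Summing
\eqref{rate} over $X$ gives the bound for $L_{f,g}$.

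\step{Step 2. The region $r_1\le C_1\ang p$, where $C_1\gg C_0$.}
All frequencies here are $\lesssim\ang p$, so the extra weight costs at most
$\ang p^\ell$. If $r\le1$, the region has bounded measure, by \eqref{mass2} and
$s_c>0$.

Let $r\ge1$, so that $w_3\sim w$. Summing the first bound in \eqref{one} over
$X\lesssim r$ and using \eqref{S}, we get
$\int(w_1+w_2)w_3\,d\mu_p\lesssim r^{-2\eta}$ on this region. Outside $D$ we have
$X\gtrsim r^{1-\alpha}$. The integral of $\one_{D^c}w_1w_2$ is therefore
$$\lesssim\sum_{r^{1-\alpha}\lesssim X\lesssim r}(r/X)^\gamma X^{-2\eta}
\lesssim r^{\alpha\gamma_+-2(1-\alpha)\eta}\le r^{-\eta}.$$
These two bounds control every term of $w^{-1}G$ and $N$ in this region.

\step{Step 3. Absolutely convergent terms with $r_1>C_1\ang p$.}
Now $r_3\sim r_1\sim R$, and the extra weight costs at most $R^\ell$. By
\eqref{mass2} and \eqref{conv},
\begin{equation}\label{high}
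\sum_{R\gtrsim\ang p}R^{\ell-2s}\mu_p\{r_1\sim R\}\lesssim
\sum_{R\gtrsim\ang p}(r/R)^{2\beta}R^{\ell-2(s-s_c)}
\lesssim\ang p^{\ell-2(s-s_c)}.
\end{equation}
This controls the term $g_1h_3$. It controls $g_2h_3$ and $g_2h_1$ where
$r_2\gtrsim r_1$, and it controls $w^{-1}G$ where $w_2\lesssim w$.

In the remaining part of $G$, we have $r\ge1$ and $r_2\le r$. By \eqref{mass},
\eqref{conv} and \eqref{S}, its contribution to $w^{-1}G$ is
$$\lesssim r^{s+2\beta-1}\sum_{Q\le r}Q^b\ang Q^{-s}
\sum_{R\gtrsim r}R^{d+\gamma+\ell-2s}\lesssim r^{\ell-2\eta}.$$

\step{Step 4. The remaining part of $N$.}
In $g_2h_3-\one_{D^c}g_2h_1$, decompose $g$ and $h$ into dyadic shells of radii
$Q$ and $R$, and put $H=\max(r,Q)$. If $R<C_0\max(1,H)$, then
$r_1\le C_1\ang p$ or $r_2\gtrsim r_1$. Steps 2 and 3 cover these pairs.

The other pairs are supported outside $D$. Apply Lemma \ref{cancel} with
$\min(1,\eps^{1/2})\le\eps^\vartheta$, and sum over $R$ using \eqref{theta}. The
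result is
$$\lesssim\sum_Qr^{2\beta}Q^{b-\vartheta}\ang Q^{-s}H^{2\vartheta-1}
\ang H^{d+\gamma+\ell-s-\vartheta}.$$
The terms with $H\le1$ occur only for $r\le1$, and contribute
$O(\sum_{Q\le1}Q^{b-1})=O(1)$. The terms with $H=Q\ge1$ give the second sum in
\eqref{high}. The terms with $H=r\ge1$ contribute $O(r^{\ell-2\eta})$, by
\eqref{S}. This proves \eqref{GN}.

All these majorants survive truncation of $f,g,h$. By dominated convergence, the
dyadic series therefore equals the limit that defines $\C$. Finally,
\eqref{theta} and \eqref{conv} remain true when $\ell$ is replaced by $0$.
\end{proof}

\section{LWP Proof Part II -- the jump operator}

In this chapter, $0<\gamma\le2a$ and $s>s_*$. Let $0\le f\in C([0,T];L^\infty)$
satisfy $\sup_t\|f(t)\|_s\le B$. Define $L^n_f$ as $L_f$, with $D$ replaced by
$D\cap\{r,r_3\le n\}$. This is a bounded operator, and it satisfies the analogue
of \eqref{sym}. Let $U_n(t,\tau)$, $\tau\le t$, be the propagator of
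$\partial_tu=L^n_{f(t)}u$. It preserves nonnegativity, and $U_n1=1$.

\begin{prop}\label{propagator}
Let $\sigma>0$. Take $\sigma'=\sigma$ if $\gamma<2a$, and any
$\sigma'\in(0,\sigma)$ if $\gamma=2a$. Then
$$\|U_n(t,\tau)u\|_{\sigma'}\le C\|u\|_\sigma .$$
The constant is independent of $n$. It depends on $f$ and $T$ only through an
upper bound for $B^2T$.
\end{prop}

\begin{proof}
After rescaling time, we may assume $B=1$.

\step{Step 1. A weighted $L^2$ bound.}
On $D\cap Z_X$ we have $X\le r^{1-\alpha}$ and
$|r_3^a-r^a|=|r_1^a-r_2^a|\lesssim X^a$. Hence $|r_3-r|\lesssim r(X/r)^a$. Define
$$\psi(r)\triangleq r^{\kappa}\quad(\gamma<2a),\qquad
\psi(r)\triangleq A\log\ang r\quad(\gamma=2a).$$
In the first case, we take $0<\kappa<\min(a\alpha,\eta,a-\gamma/2)$. In the
second case, $A$ is a large constant and we set $\kappa=0$. In both cases,
$|\psi_3-\psi|\lesssim r^\kappa(X/r)^a\le1$ on $D\cap Z_X$. By \eqref{rate},
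$$\Gamma\triangleq\sup_p\int_Dw_1w_2\big(\cosh(\psi_3-\psi)-1\big)\,d\mu_p
\lesssim\sup_r\sum_{1\le X\le r}(X/r)^{2a-\gamma-2\kappa}X^{2\kappa-2\eta}
<\infty .$$

Let $u$ be a bounded, compactly supported solution of $\partial_tu=L^n_fu$, and
put $V=e^\psi u$. Then
\begin{align*}
(u_3-u)(e^{2\psi_3}u_3-e^{2\psi}u)&=V^2+V_3^2-2VV_3\cosh(\psi_3-\psi)\\
&\ge-(V^2+V_3^2)\big(\cosh(\psi_3-\psi)-1\big).
\end{align*}
By \eqref{sym} and the symmetry of the measure,
\begin{equation}\label{davies}
\frac d{dt}\|e^\psi u\|_{L^2}^2\le2\Gamma\|e^\psi u\|_{L^2}^2 .
\end{equation}

\step{Step 2. From $L^2$ to $L^\infty$.}
For $0\le u\le1$ and $r\ge1$, we claim that
\begin{equation}\label{smooth}
\int_Du_3\,d\mu_p\lesssim r^{C_2}\|u\|_{L^2(B(p,r/5))}^{1/(a+1)},
\qquad C_2=C_2(d,a,\beta).
\end{equation}
Let $0<z\le1$. By \eqref{mass}, the part with $\max(r_1,r_2)\le z$ is
$O(r^\gamma z^{2b-1})$.

On the rest, freeze $h=p_3-p=p_1-p_2$ and use \eqref{bip} for $p_2$ with $e=-h$.
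Resolve $\delta(\Omega)$ in the larger of $r_1,r_2$, which costs at most
$z^{1-a}$. Since $|h|^{-1}\in L^2_{\rm loc}(\R^d)$, we obtain
$$\int_Du_3\,d\mu_p\lesssim r^\gamma z
+r^Cz^{-a}\int_{|h|\le r/5}\frac{u(p+h)}{|h|}\,dh
\lesssim r^{C_2}\big(z+z^{-a}\|u\|_{L^2(B(p,r/5))}\big).$$
If the $L^2$ norm is at most $1$, optimize in $z$. Otherwise \eqref{smooth}
follows from \eqref{mass2}.

\step{Step 3. Polynomial weights.}
Let $P\ge2$ be dyadic. Put $\rho=\frac12P^{\sigma'/\sigma}$ and
$u(t)=U_n(t,\tau)\one_{\{|q|\le\rho\}}$. Then $0\le u\le1$, and \eqref{davies}
gives
$$\|u(t)\|_{L^2(|q|\ge4P/5)}\lesssim P^{d/2}e^{\psi(\rho)-\psi(4P/5)}.$$
If $\gamma<2a$, the right side decays faster than any power of $P$. If
$\gamma=2a$, it is $O(P^{d/2-A(1-\sigma'/\sigma)})$, and we are free to choose
$A$.

For $P\le r<2P$, we have $u(\tau,p)=0$ and $\partial_tu\le\int_Du_3\,d\mu_p$. So
\eqref{smooth} gives $u(t,p)\lesssim P^{-\sigma}$ on this shell. Since
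$\ang q^{-\sigma}\le\one_{\{|q|\le\rho\}}+\rho^{-\sigma}$, we conclude that
$$U_n(t,\tau)\ang\cdot^{-\sigma}(p)\le u(t,p)+\rho^{-\sigma}
\lesssim P^{-\sigma'}.$$
For $r<2$, the left side is at most $1$. The proposition now follows from the
positivity of $U_n$.
\end{proof}

\section{Proof of Local Well-posedness}

\begin{definition}
A measurable function $f$ on $[0,T]\times\R^d$ is a \emph{bounded solution} in
$L^\infty_s$ if $\sup_t\|f(t)\|_s<\infty$ and, for each $t$,
$$f(t)=f_0+\int_0^t\C[f(\tau)]\,d\tau\quad\text{a.e.}$$
It is a \emph{strong solution} if also $f\in C([0,T];L^\infty_s)$.
\end{definition}

By Proposition \ref{rem}, a bounded solution is Lipschitz in
$L^\infty_{s-\gamma_+}$, and hence continuous in $L^\infty_{s'}$ for all $s'<s$.
Under (H1), it is therefore $C^1$ in $L^\infty_\sigma$ for all
$\sigma<s-\gamma_+$.

\begin{theorem}\label{lwp}
Let $\|f_0\|_s\le M$ and $T=cM^{-2}$, where $c=c(d,a,\beta,s)>0$ is small.
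\begin{enumerate}[label=(\alph*),itemsep=3pt]
\item Let $\gamma\le0$, and assume {\rm(H1)} or {\rm(H2)}. There is a unique
strong solution on $[0,T]$. It depends on $f_0$ in a Lipschitz way, and it is
nonnegative if $f_0$ is.
\item Let $0<\gamma<2a$, $s>s_*$ and $f_0\ge0$. There is a nonnegative bounded
solution on $[0,T]$ with $\|f(t)\|_s\lesssim M$. It is strong if
$f_0\in L^\infty_{s,0}$.
\item Let $\gamma=2a$, $s>s_*$ and $f_0\ge0$. There is a nonnegative solution on
$[0,T]$ with $\|f(t)\|_{s'}\lesssim_{s'}M$ for every $s'<s$.
\item Let $0<\gamma\le2a$ and $s>s_u$, and choose $\ell>\gamma$ with
$s>s(\ell)$. Let $f,\tilde f$ be nonnegative solutions on any interval $[0,T']$,
bounded by $B$ in $L^\infty_s$. Then
\begin{equation}\label{stab}
\sup_t\|f(t)-\tilde f(t)\|_{s-\ell}\le C(B^2T')\,\|f(0)-\tilde f(0)\|_{s-\ell}.
\end{equation}
If $\gamma<2a$, the solution map in {\rm(b)} is also continuous from
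$L^\infty_{s,0}$ to $C([0,T];L^\infty_s)$.
\end{enumerate}
\end{theorem}

Uniqueness in Theorem \ref{main}(iii) follows by applying (d) with an exponent
in $(s_u,s)$.

\begin{proof}
\step{Step 1. The truncated equation.}
Put $\bar s=s$ in (a) and (b), and fix $\bar s\in(s_*,s)$ in (c). Choose
$\eta,\alpha$ for the exponent $\bar s$ and $\ell=0$. Consider
\begin{equation}\label{trunc}
\partial_tf^n=L^n_{f^n}f^n+\mathcal R[f^n],\qquad f^n(0)=f_0,
\end{equation}
with $n=\infty$ in (a). By Proposition \ref{rem}, the right side is a bounded
cubic map on $L^\infty_{\bar s}$. So \eqref{trunc} is an ordinary differential
equation in this space.

The right side is the sum of a term that preserves nonnegativity and of $f^n$
times a bounded function. For large $\lambda$, Picard iteration for
$e^{\lambda t}f^n$ on short intervals therefore stays in the nonnegative cone.
Thus $f_0\ge0$ implies $f^n\ge0$. This proves (a).

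\step{Step 2. Uniform bounds.}
Let $U_n$ be the propagator associated with $f^n$. Then
\begin{equation}\label{duh}
f^n(t)=U_n(t,0)f_0+\int_0^tU_n(t,\tau)\mathcal R[f^n(\tau)]\,d\tau .
\end{equation}
Suppose that $\|f^n\|_{\bar s}\le B$ on $[0,t]$ and $B^2t\le1$. Propositions
\ref{rem} and \ref{propagator} give $\|f^n(t)\|_{\bar s}\le C_3(M+tB^3)$, with
$C_3\ge1$. In (c), the loss of the propagator is covered by $s>\bar s$ and by
the gain $\eta$. Take $B=2C_3M$ and $c$ small. By continuity, $f^n$ exists on
$[0,T]$ and $\|f^n\|_{\bar s}\le B$.

In (b), let $K\ge1$ and split $f_0$ at $|p|=\sqrt K$ in \eqref{duh}. Estimating
the inner part and the integral in $L^\infty_{s+\eta}$, we get
\begin{equation}\label{tail}
\|\one_{\{|p|>K\}}f^n(t)\|_s\lesssim
\|\one_{\{|p|>\sqrt K\}}f_0\|_s+K^{-\eta/2}M .
\end{equation}

In (c), let $\bar s\le s'<s$. Since $r_3\gtrsim r$, the estimate \eqref{GN}
implies
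$$\|G(f^n,f^n,u)+uN(f^n,f^n)\|_{s'+\eta}\lesssim B^2\|u\|_{s'}.$$
Viewing \eqref{trunc} as a linear equation for $u=f^n$, we see that
$f^n\in C([0,T];L^\infty_{s'})$. Then \eqref{duh} and Gronwall's inequality give
$\|f^n(t)\|_{s'}\lesssim_{s'}M$.

\step{Step 3. Passage to the limit.}
The derivatives $\partial_tf^n$ are bounded in $L^\infty_{\bar s-\gamma}$. By the
Arzel\`a--Ascoli theorem, a subsequence satisfies $f^n(t)\rightharpoonup f(t)$
weak-$*$ for every $t$. The limit is nonnegative, is Lipschitz in
$L^\infty_{\bar s-\gamma}$, and inherits all bounds of Step 2.

Let $\phi\in C_c(\R^d\setminus\{0\})$. For large $n$, the right side of
\eqref{trunc} equals $\C[f^n]$ on the support of $\phi$. By dominated
convergence in time, it suffices to show that
$\int\phi\,\C[f^n(t)]\to\int\phi\,\C[f(t)]$ for each $t$.

Fix $s''\in(s_*,\bar s)$. By the trilinear bound in $L^\infty_{s''}$, truncating
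$f^n$ and $f$ to $|q|\le K$ changes these integrals by $O(K^{s''-\bar s})$,
uniformly in $n$. After this truncation, all four frequencies lie in a bounded
set, which has finite measure. Removing a small neighborhood of the origin in
each variable then causes a uniformly small error. Lemma \ref{weak} now applies
to each monomial in \eqref{coll}. Hence $f$ is a solution.

If $f_0\in L^\infty_{s,0}$ in (b), then \eqref{tail} and continuity in the
weaker norms show that $f$ is strong. This proves (b) and (c).

\step{Step 4. Stability.}
Choose $\eta,\alpha$ for the pair $(s,\ell)$. Put $\sigma=s-\ell>0$, and fix
$0<\eta'<\min(\eta,\ell-\gamma)$. The difference $g=f-\tilde f$ satisfies
$$\partial_tg=L^n_fg+(L_f-L^n_f)g+F,\qquad
F\triangleq(L_{g,f}+L_{\tilde f,g})\tilde f+\mathcal R[f]-\mathcal R[\tilde f].$$
By \eqref{rate},
$$|(L_{g,f}+L_{\tilde f,g})\tilde f|\lesssim
B^2\|g\|_\sigma\,w\sum_{1\le X\le r}(r/X)^\gamma X^{\ell-2\eta}
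\lesssim B^2\|g\|_\sigma\ang p^{-\sigma-\eta'}.$$
Together with \eqref{GN}, this gives
$\|F\|_{\sigma+\eta'}\lesssim B^2\|g\|_\sigma$.

The term $(L_f-L^n_f)g$ is bounded in $L^\infty_{s-\gamma}$ and supported in
$r\gtrsim n$. Its norm in $L^\infty_{\sigma+\eta'}$ is therefore
$O(B^3n^{\gamma-\ell+\eta'})$, which tends to zero. Apply Duhamel's formula and
Proposition \ref{propagator}, and let $n\to\infty$. If $\gamma<2a$, we obtain
$$\|g(t)\|_\sigma\le C\|g(0)\|_\sigma+CB^2\int_0^t\|g(\tau)\|_\sigma\,d\tau,$$
and \eqref{stab} follows. In this case, \eqref{stab} and \eqref{tail} also give
the continuity of the solution map.

Let $\gamma=2a$. The same inequality holds with $\|g(0)\|_{\sigma+\eps}$ in its
first term, for any small $\eps>0$. Gronwall's inequality gives
\begin{equation}\label{stab2}
\sup_t\|g(t)\|_{s-\ell}\le C(B^2T',\eps)\,\|g(0)\|_{s-\ell+\eps}.
\end{equation}
This is the endpoint form of \eqref{stab} described in Remark \ref{endpoint}.
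\end{proof}

\begin{remark}\label{endpoint}
At $\gamma=2a$, the estimate \eqref{stab} is asserted only with an arbitrarily
small loss of weight, as in (c). That is, it is to be read as \eqref{stab2}.
This suffices for uniqueness.
\end{remark}

\section{Proof of Ill-posedness}

\begin{theorem}\label{ill}
Let $\beta>\frac{3a-1}4$, $s>6\beta+d-a$ and $T>0$. If $f$ is a nonnegative
bounded solution in $L^\infty_s$ on $[0,T]$, then $f_0=0$.
\end{theorem}

\begin{proof}
Here $\beta>\max(\frac12,\frac a4)$. Hence $s_*=s_3$ and $s>d+\gamma$. Put
$\varrho\triangleq\gamma-2a>0$ and $t_0\triangleq T/2$. Suppose that $f_0\ne0$.

\step{Step 1. An inequality for low powers.}
In \eqref{split}, $G$ is nonnegative and $N$ is bounded. For suitable constants
$c,C>0$, the function $u=ce^{Ct}f$ therefore satisfies
$$0\le u\le1,\qquad\partial_tu\ge L_fu .$$
Since $s-\gamma>d$, we have $u\in C^1([0,T];L^1\cap L^\infty)$, and \eqref{sym}
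applies to $u$ and any bounded $\phi$.

Fix $\theta_0\in(d/s,1)$. For $0<\theta\le\theta_0$, put
$m_\theta(t)\triangleq\int u(t)^\theta dp\in[0,\infty]$. For $x,y>0$, the
Cauchy--Schwarz inequality gives
$$(x-y)(y^{\theta-1}-x^{\theta-1})=(1-\theta)(x-y)\int_y^xz^{\theta-2}dz
\ge\frac{4(1-\theta)}{\theta^2}\big(x^{\theta/2}-y^{\theta/2}\big)^2 .$$
Using \eqref{sym} with $\phi=\theta(u+\eps)^{\theta-1}$, we find
$$\frac d{dt}\int\big[(u+\eps)^\theta-\eps^\theta\big]dp\ge
\frac{2(1-\theta)}\theta\iint_Df_1f_2
\big[(u_3+\eps)^{\theta/2}-(u+\eps)^{\theta/2}\big]^2d\mu_p\,dp .$$
Integrate in time and let $\eps\downarrow0$. We use monotone convergence at the
two endpoints and Fatou's lemma on the right.

By Lemma \ref{pos}, $f$ has a positive lower bound on
$[t_0,T]\times\{2\le|q|\le4\}$. So Lemma \ref{hardy}, applied to $u^{\theta/2}$,
gives
\begin{equation}\label{key}
m_\theta(t_2)\ge m_\theta(t_1)+\frac{c_1}\theta\int_{t_1}^{t_2}\!\!
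\int_{r\ge R_0}r^\varrho u^\theta\,dp\,dt,\qquad t_0\le t_1<t_2\le T .
\end{equation}
The constants $c_1>0$ and $R_0$ do not depend on $\theta$.

\step{Step 2. Arbitrarily low powers are integrable.}
Since $\theta_0s>d$, the function $m_{\theta_0}$ is finite. Fix
$\lambda\in(\frac d{d+\varrho},1)$, and suppose that $m_\theta$ is finite on
$[t_0,T)$. By \eqref{key} and H\"older's inequality, for almost every
$t\in[t_0,T)$,
$$\int_{r\ge R_0}u^{\lambda\theta}\le
\Big(\int_{r\ge R_0}r^\varrho u^\theta\Big)^\lambda
\Big(\int_{r\ge R_0}r^{-\frac{\varrho\lambda}{1-\lambda}}\Big)^{1-\lambda}
<\infty .$$
By \eqref{key}, $m_{\lambda\theta}$ is nondecreasing, so it is finite on all of
$[t_0,T)$. By induction, this holds for every exponent $\lambda^k\theta_0$.

\step{Step 3. Blow-up.}
Let $\theta=\lambda^k\theta_0$, $Y=m_\theta-|B(0,R_0)|$ and
$Z=\int_{r\ge R_0}u^\theta$. Then $Z\ge Y$. Since $u\le1$, at least half of $Z$
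comes from outside the centered ball of volume $Z/2$. Hence
$\int_{r\ge R_0}r^\varrho u^\theta\gtrsim Z^{1+\varrho/d}$.

By Lemma \ref{pos}, $u(t_0)>0$ almost everywhere, so $Y(t_0)\ge1$ for large $k$.
Then \eqref{key} yields
$$Y(t)\ge y(t)\triangleq1+\frac{c_2}\theta\int_{t_0}^tY^{1+\varrho/d}\,d\tau,$$
with $c_2>0$ independent of $k$. The function $y$ is finite on $[t_0,T)$ and
satisfies $y'\ge c_2\theta^{-1}y^{1+\varrho/d}$. This forces
$T-t_0\le\theta d/(c_2\varrho)$, which is false for large $k$.
\end{proof}

\section{Auxiliary Results}

\subsection{A Spherical Difference Estimate}

\begin{lemma}\label{sphere}
Let $z\in\R^d$ and $0<\eps\le1$. Let $\kappa_\pm$ be smooth real functions on
$\mathcal A=\{\frac12<|y|<3\}$ with
$$|\kappa_\pm|\le\tfrac12\ang z,\qquad|\nabla\kappa_\pm|\le\tfrac12,\qquad
|\nabla^j\kappa_\pm|\lesssim_j1\ \ (j\ge2),\qquad
|\kappa_+-\kappa_-|\lesssim\eps .$$
If $|g|\le\one_{\{1\le|y|\le2\}}$ and $|F|\le1$ on $\mathbb S^{d-1}$, then
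$$\Big|\sum_\pm\pm\iint g(y)F(\sigma)\,
\delta\big(\sigma\cdot(y-z)-\kappa_\pm(y)\big)\,dy\,d\sigma\Big|
\lesssim\eps^{1/2}\ang z^{-1}.$$
\end{lemma}

\begin{proof}
By bounded almost everywhere approximation, we may assume that $g$ is
continuous. Let $\kappa$ be any convex combination of $\kappa_\pm$, and put
$\Phi(y,\sigma)=\sigma\cdot(y-z)-\kappa(y)$. Then
$\sigma\cdot\nabla_y\Phi\ge\frac12$. So $\iint gF\,\delta(\Phi-t)$ is continuous
in $t$, and we may decompose $\delta$ in frequency.

Fix $y_0\in\mathcal A$. We may assume that $F$ is supported in the band
$\Sigma=\{|\sigma\cdot z+\kappa_+(y_0)|\le C\}$. For large $|z|$, this band stays
away from the poles $\pm z/|z|$. Put
$\Delta=|\sigma-\sigma'|+|(\sigma-\sigma')\cdot z|$. For every $z$, every
$\sigma\in\Sigma$ and every $t>0$, we then have
\begin{equation}\label{band}
|\Sigma|\lesssim\ang z^{-1},\qquad
|\{\sigma'\in\Sigma:\Delta\le t\}|\lesssim t^{d-1}\ang z^{-1}.
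\end{equation}

Let $k$ be a Schwartz function whose Fourier transform has compact support in
$(0,\infty)$ or in $(-\infty,0)$. For $\lambda\ge1$, put
$T_\lambda F(y)=\lambda\int k(\lambda\Phi)F\,d\sigma$. Take
$0\le\chi\in C_c^\infty(\mathcal A)$ with $\chi=1$ on $\{1\le|y|\le2\}$. The
kernel of $T_\lambda^*\chi T_\lambda$ is
$$K(\sigma,\sigma')=\lambda^2\int\chi(y)\,\overline{k(\lambda\Phi(y,\sigma))}\,
k(\lambda\Phi(y,\sigma'))\,dy .$$
We claim that $|K|\lesssim_j\lambda\ang{\lambda\Delta}^{-j}$ for every $j$.

Expand both factors as Fourier integrals. Their frequencies $\tau,\tau'$ have
the same sign and size $\lambda$. Up to sign, the phase in $y$ is
$\xi\cdot y-(\tau-\tau')\kappa(y)$, where
$$\xi=\tau\sigma-\tau'\sigma',\qquad
|\xi|^2=(\tau-\tau')^2+\tau\tau'|\sigma-\sigma'|^2 .$$
Its gradient has length at least $|\xi|/2$, and its higher derivatives are
$O(|\xi|)$. Integrating by parts in $y$, and then integrating in $\tau,\tau'$,
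gives $|K|\lesssim_j\lambda\ang{\lambda(\sigma-\sigma')}^{-j}$.

This proves the claim unless $|(\sigma-\sigma')\cdot z|\ge6|\sigma-\sigma'|$. In
that case, $|\Phi(y,\sigma)-\Phi(y,\sigma')|\gtrsim\Delta$ on $\mathcal A$. The
claim then follows from the decay of $k$ and from
$\int\chi\ang{\lambda\Phi}^{-2}dy\lesssim\lambda^{-1}$.

Schur's test and \eqref{band} now give
$$\|\chi^{1/2}T_\lambda F\|_{L^2}\lesssim
\lambda^{1-d/2}\ang z^{-1/2}\|F\|_{L^2}\lesssim\lambda^{-1/2}\ang z^{-1}.$$
Differentiating along the segment from $\kappa_-$ to $\kappa_+$ replaces $k$ by
$k'$ and produces a factor $O(\lambda\eps)$ that depends only on $y$.

Finally, write $\delta=k_0+\sum_{\lambda}\sum_\pm\lambda k(\pm\lambda\,\cdot)$,
with $k_0$ Schwartz and $\lambda\ge1$ dyadic. The expression in the lemma is
$$\lesssim\eps|\Sigma|+\sum_\lambda\min(1,\lambda\eps)\lambda^{-1/2}\ang z^{-1}
\lesssim\eps^{1/2}\ang z^{-1}.\qedhere$$
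\end{proof}

\subsection{Geometric Properties of the Resonant Measure}
\ \par
We use the following restriction theorem of Greenleaf \cite{Greenleaf}. Suppose
that a compact piece of a smooth hypersurface has at least $k\ge1$ nonzero
principal curvatures at each point. Then its Fourier extension operator maps
$L^2$ to $L^m$ for all $m\ge2+4/k$.

\begin{lemma}\label{weak}
For bounded real functions supported in a fixed compact annulus in
$\R^d\setminus\{0\}$, put
$$\Lambda(g^0,g^1,g^2,g^3)\triangleq
\iint g^0(p)g^1(p_1)g^2(p_2)g^3(p_3)\,d\nu_p\,dp .$$
Then $\Lambda(g,g,g,g)>0$ if $g\ne0$. Moreover, $\Lambda$ passes to the limit if
one argument is fixed and the other three are weak-$*$ convergent sequences in
$L^\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal Eg(t,x)=\int e^{i(x\cdot q+t|q|^a)}g(q)\,dq$. The graph of $|q|^a$
has at least $d-1\ge2$ nonzero principal curvatures, so
$\|\mathcal Eg\|_{L^4(\R^{1+d})}\lesssim\|g\|_{L^2}$.

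The product $\mathcal Eg^0\,\mathcal Eg^1$ is the Fourier transform of the image
of $g^0\otimes g^1$ under $(p,p_1)\mapsto(r^a+r_1^a,p+p_1)$. By Plancherel's
theorem,
$$\Lambda=(2\pi)^{-d-1}\int\mathcal Eg^0\,\mathcal Eg^1\,
\overline{\mathcal Eg^2\,\mathcal Eg^3}\,dt\,dx .$$
This gives the first assertion. For the second, the three varying factors
converge pointwise and are bounded in $L^4$. Their product therefore converges
weakly in $L^{4/3}$.
\end{proof}

\begin{lemma}\label{pos}
Assume {\rm(H1)}, and let $f\ge0$ be a bounded solution on $[0,T]$ with
$f_0\ne0$. Then $f$ has a positive essential lower bound on $[t_0,T]\times K$,
for every $t_0\in(0,T)$ and every compact $K\subset\R^d\setminus\{0\}$.
\end{lemma}

Since $f$ is continuous in $L^\infty$, the lower bound holds at each time in
$[t_0,T]$.

\begin{proof}
By Proposition \ref{rem}, on every ball we have
$\partial_tf\ge\int f_1f_2f_3\,d\mu_p-Cf$. Hence, on that ball,
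\begin{equation}\label{lower}
f(t)\ge e^{-CT}\Big(f_0+\int_0^t\!\!\int f_1f_2f_3\,d\mu_p\,d\tau\Big).
\end{equation}
Call a set $E$ \emph{charged} if $f$ has a positive essential lower bound on
$[t_0,T]\times E$ for every $t_0\in(0,T)$. Let $\mathcal O$ be the open set of
points $p\ne0$ that have a charged neighborhood. Finite unions of charged sets
are charged, so it suffices to prove $\mathcal O=\R^d\setminus\{0\}$.

\step{Step 1. One collision.}
Let $(\bar p,\bar p_1,\bar p_2,\bar p_3)$ be a resonant quadruple of nonzero
vectors. Suppose that $\bar p_1,\bar p_2,\bar p_3$ have distinct velocities and
are density points of a charged set $E$. We claim that $\bar p\in\mathcal O$.

Let $\rho$ be small, and let $|p-\bar p|\le c\rho$ with a small fixed $c$. By the
implicit function theorem, the set $\{p_j\in B(\bar p_j,\rho),\ j=1,2,3\}$ has
$\nu_p$-measure $\gtrsim\rho^{2d-1}$. Freezing $p_j$, we see that its part with
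$p_j\notin E$ has measure
$$\lesssim\rho^{d-1}|B(\bar p_j,\rho)\setminus E|=o(\rho^{2d-1}).$$
So $\nu_p\{p_j\in E\cap B(\bar p_j,\rho),\ j=1,2,3\}$ is bounded below near
$\bar p$, for some fixed $\rho$. Restricting the time integral in \eqref{lower}
to $[t_0/2,t_0]$ proves the claim.

\step{Step 2. $\mathcal O$ is not empty.}
Choose a set $E$ of positive measure, contained in a compact annulus, on which
$f_0$ has a positive lower bound. We may assume that every point of $E$ is a
density point. By \eqref{lower}, $E$ is charged. By Lemma \ref{weak}, the
resonant quadruples in $E^4$ have positive measure. Almost all of them have
distinct velocities, so Step 1 applies.

\step{Step 3. $\mathcal O=\R^d\setminus\{0\}$.}
Otherwise, $\mathcal O$ has a nonzero boundary point. Take a point of
$\mathcal O$ very close to it, and the largest open ball
$\mathcal B\subset\mathcal O$ with that center. Then $\partial\mathcal B$
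contains a point $\bar p\notin\mathcal O$ with $\bar p\neq0$. Let $\mathbf n$ be
the normal to $\mathcal B$ at $\bar p$.

Since $v(\mathcal B)$ is not contained in a line, there is $q\in\mathcal B$ with
$v(q)-v(\bar p)\notin\R\mathbf n$. Near $h=0$, the equation
$$|\bar p|^a+|q+h|^a=|q|^a+|\bar p+h|^a$$
defines a hypersurface whose tangent plane at $0$ is not $\mathbf n^\perp$. It
therefore contains arbitrarily small $h$, not parallel to $q$, with
$\bar p+h\in\mathcal B$. Step 1, applied to $(\bar p,q+h,q,\bar p+h)$, gives
$\bar p\in\mathcal O$. This is a contradiction.
\end{proof}

\begin{lemma}[Hardy Inequality]\label{hardy}
Let $\gamma>2a$. There is $R_0$ such that every bounded Borel function $u$ that
tends to zero at infinity satisfies
$$\int_{r\ge R_0}r^{\gamma-2a}u^2\,dp\lesssim
\iint_{D\cap\{2\le r_1,r_2\le4\}}(u_3-u)^2\,d\mu_p\,dp .$$
\end{lemma}

\begin{proof}
Let $V(z)$ be the root mean square of $u$ on the sphere $|p|^a=z$. The measure on
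the right is invariant under simultaneous rotations. By the triangle inequality
in $L^2(SO(d))$, replacing $u(p)$ by $V(r^a)$ does not increase the right side.

Restrict the integral to
$$r\ge R_0,\qquad 2\le r_2\le3,\qquad
\tau\triangleq r_1^a-r_2^a\in[\tfrac18,\tfrac14].$$
Then $r_3^a=r^a+\tau$, and both $r_1-r_2$ and $r_3-r$ lie in $(0,\frac14]$. For
large $R_0$, this set lies in $D$, and every $x$ with $|x-r|\le\frac12$ is
admissible in \eqref{rad}. For such $x$, the law of cosines shows that the
components of $p_1$ along $p$ and of $p_2$ along $p+p_1$ have size at most $1$.
Hence $y_1,y_2\ge1$.

Put $z_0=R_0^a$, $m=(\gamma+d)/a-1>1$ and $W_\tau(z)=V(z+\tau)-V(z)$. By
\eqref{rad}, the right side of the lemma is
$$\gtrsim\int_{1/8}^{1/4}\!\int_{z_0}^\infty z^mW_\tau(z)^2\,dz\,d\tau .$$

Fix $\lambda\in(1,m)$. Since $V$ tends to zero, we have
$V(z)=-\sum_{k\ge0}W_\tau(z+k\tau)$. The Cauchy--Schwarz inequality gives
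$$V(z)^2\lesssim z^{1-\lambda}\sum_{k\ge0}(z+k\tau)^\lambda W_\tau(z+k\tau)^2 .$$
Multiply by $z^{m-2}$ and integrate over $z\ge z_0$. Using
$\sum_{k\ge0,\ z-k\tau\ge z_0}(z-k\tau)^{m-1-\lambda}\lesssim z^{m-\lambda}$, we
obtain
$$\int_{z_0}^\infty z^{m-2}V^2\,dz\lesssim\int_{z_0}^\infty z^mW_\tau^2\,dz,$$
uniformly in $\tau$. The left side is a constant multiple of
$\int_{r\ge R_0}r^{\gamma-2a}u^2\,dp$.
\end{proof}

\end{document}
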